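\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\Slice}{\mathsf{Slice}}
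\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tj}{T^{\mathrm{jump}}}
\newcommand{\hp}{\hat{\pi}}

\begin{document}

\title{Categories of slices by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wilson's theorem identifying the $n$-slices for a finite group $G$ with certain modules over the endomorphism Green functor of an isotropic slice $n$-sphere $W$. The point is that smashing with the dual of $W$ turns slice $n$-connectivity into ordinary connectivity. After that, the classical construction of Eilenberg--MacLane spectra finishes the argument. We also obtain $W$ in closed form, from a skeleton of the simplex with vertex set $G$. The same proof handles other dimension functions and orbital categories, where it corrects the original statement in two places.
\end{abstract}

\tableofcontents

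\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A spectrum with homotopy concentrated in degree $n$ is the same thing as an abelian group. One proves this in three steps.
\begin{enumerate}[(i)]
\item Observe that maps out of shifts of $S^n$ \emph{detect} connectivity and equivalences.
\item \emph{Realize} a presentation of a given group by a map between wedges of copies of $S^n$, and form the cofiber.
\item \emph{Truncate}, and see what this does to $\pi_n$.
\end{enumerate}

For spectra with an action of a finite group $G$, the role of the Postnikov tower is often played by the slice tower of Dugger \cite{Dug} and Hill--Hopkins--Ravenel \cite{HHR}. Its layers were described algebraically in degrees $0$ and $-1$ modulo $|G|$ in \cite{HHR, Hil}, in degree $-2$ by Ullman \cite{Ull}, and in all degrees for $G=C_p$ by Hill--Yarnall \cite{HY}. Wilson \cite{Wil} found a description for every group and every degree. Our purpose is to show that his theorem follows from the same three steps.

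For $G=C_2$, the test object that replaces $S^n$ is a representation sphere. In general one needs the following notion from \cite{Wil}.

\begin{defn}
A compact $G$-spectrum $W$ is an \textbf{isotropic slice $n$-sphere} if each of its geometric fixed point spectra $W^{\Phi H}$ is a finite, nonempty wedge of copies of $S^{\lfloor n/|H|\rfloor}$.
\end{defn}

Write $\underline{[W,X]}$ for the Mackey functor $T\mapsto [T_+\wedge W,X]$. Composition makes it a right module over the Green functor $\underline{\End}(W)=\underline{[W,W]}$. Let $\Tj$ be the disjoint union of the orbits $G/H$, one of each isomorphism type, with $\lfloor (n+1)/|H|\rfloor>\lfloor n/|H|\rfloor$.

\begin{thm}[Wilson]
Isotropic slice $n$-spheres exist for all $G$ and $n$. Let $W$ be any one of them.
\begin{enumerate}[(a)]
\item The functor $\underline{[W,-]}$ is an equivalence from the category of $n$-slices to the category of right $\underline{\End}(W)$-modules $M$ such that restriction
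\[
M(T)\longrightarrow M(\Tj\times T)
\]
is injective for all finite $G$-sets $T$.
\item Let $L^{inj}$ be the localization onto these modules. For every $G$-spectrum $X$ there is a natural isomorphism
\[
\underline{[W,P^n_nX]}\cong L^{inj}\underline{[W,X]}.
\]
\end{enumerate}
\end{thm}

The only earlier proof we know is the original one. It develops a calculus of recollements and runs three separate inductions over the poset of orbits: one to build $W$, one to prove a vanishing theorem, and one to show that $W$ detects equivalences \cite[2.12, 2.22, 2.32]{Wil}. It then reaches modules by way of a Lawvere theory, using the Freyd--Gabriel recognition theorem twice.

We replace the first induction by a formula (Proposition \ref{prop:skeleton}). The other two are replaced by one observation: since $W$ has a dual $DW$ and geometric fixed points are monoidal,
\[
(DW\wedge X)^{\Phi H}\simeq \bigvee \Sigma^{-\lfloor n/|H|\rfloor}X^{\Phi H},
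\]
a finite, nonempty wedge. So $X$ is slice $n$-connective exactly when $DW\wedge X$ is connective. This is step (i). Steps (ii) and (iii) then build the inverse equivalence directly, with no intermediate category and no recognition theorem.

The body of \cite{Wil} contains two further forms of the theorem, and we treat both.
\begin{itemize}
\item The theorem is stated there for arbitrary dimension functions on inductive orbital categories, together with a description of the heart of an associated $t$-structure \cite[2.35]{Wil}. That statement tacitly assumes that products of orbits exist and that the jumps form a family. Both hold in the theorem above, and the statement is false without either (\S\ref{ssec:counter}). We keep the first assumption. We remove the second by using a condition that reduces to injectivity when the jumps form a family (Theorem \ref{thm:main}).
\item When $W$ comes with certain splittings, modules can be rewritten as twisted Mackey functors \cite[2.82]{Wil}. We check this by hand in \S\ref{ssec:twisted}. We do not reprove the separate assertion \cite[2.69]{Wil} that some $W$ admits such splittings; nothing here depends on it.
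\end{itemize}

Several of our ingredients have a history. Hill--Yarnall make the displayed computation for representation spheres \cite[\S3]{HY}. Studying $W$ through $DW\wedge W$ is analogous to Rickard's use of endo-split resolutions \cite{Ric}. Step (ii) is the standard argument for $t$-structures generated by compact objects, as in Hoshino--Kato--Miyachi \cite{HKM}, and the exact sequence in step (iii) is the one Wilson uses in \cite[2.28]{Wil}. The spheres of \S\ref{ssec:spheres} are stable versions of the joins of $G$-sets used by Yal\c{c}\i n and Gelvin--Yal\c{c}\i n \cite{Yal, GY} to realize Bouc's basis of superclass functions \cite{Bou04}. For more explicit descriptions of regular $2$-slices, by other methods, see \cite{Slo, GK}.

\medskip
\noindent\textbf{Section 0} recalls three standard facts about $G$-spectra, proves the Hill--Yarnall criterion, and constructs $W$. The complete proof of the theorem above consists of this section, \S\ref{ssec:htpy} and \S\ref{ssec:modules}.

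\noindent\textbf{Section 1} verifies the same three facts over an orbital category. Readers who care only about groups can omit it.

\noindent\textbf{Section 2} carries out steps (i)--(iii), for both settings at once.

\noindent\textbf{Section 3} contains examples and the two counterexamples.

\medskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item A spectrum is $k$-connective if its homotopy vanishes below degree $k$. Connective means $0$-connective. The real regular representation of $H$ is $\rho_H$.
\item Restriction and transfer along a map $f$ are written $f^*$ and $f_*$.
\item A right module over a Green functor $R$ is a Mackey functor $M$ with a right $R(T)$-module structure on each $M(T)$, such that
\begin{equation}\label{eq:module}
\begin{gathered}
f^*(m\cdot x)=f^*m\cdot f^*x,\qquad f_*m'\cdot x=f_*(m'\cdot f^*x),\\
m\cdot f_*r=f_*(f^*m\cdot r).
\end{gathered}
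\end{equation}
This is the usual unpacking of the definition by box products \cite{Bou97}.
\item For an orbit $T$, let $\partial T$ be the category of non-invertible maps of orbits $U\to T$. We take one orbit of each isomorphism type and order them so that every such $U$ precedes $T$. Inductions on orbits use this order.
\item $M^{\Phi T}$ is the quotient of $M(T)$ by the images of the transfers along the maps in $\partial T$.
\end{itemize}

\setcounter{section}{-1}
\section{The equivariant case}\label{sec:eqvt}

For a $G$-spectrum $Y$ and an orbit $T=G/H$, write $Y(T)=Y^H$ for the spectrum of maps $T_+\to Y$, and put $Y^{\Phi T}=Y^{\Phi H}$. We use the following facts; see \cite{LMS} and \cite[\S2]{HHR}.

\begin{enumerate}
\item[(F1)] The objects $T_+$ are self-dual compact generators, and $T_+\wedge U_+\simeq(T\times U)_+$. In particular, every compact object is dualizable.
\item[(F2)] The functor $(-)^{\Phi T}$ is symmetric monoidal and preserves colimits. It sends $U_+$ to the suspension spectrum of $\Hom(T,U)_+$, naturally in $U$.
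\item[(F3)] There is a natural cofiber sequence
\[
\hocolim_{(U\to T)\in\partial T}Y(U)\longrightarrow Y(T)\longrightarrow Y^{\Phi T},
\]
in which the diagram and the first map are given by transfers.
\end{enumerate}
The last of these is isotropy separation: its first term is $(E\mathcal{P}_+\wedge Y)^H$, for the family $\mathcal{P}$ of proper subgroups of $H$. Call $Y$ \textbf{connective} if every $Y(T)$ is. The next lemma is well known.

\begin{lemma}\label{lem:conn}
An object $Y$ is connective if and only if every $Y^{\Phi T}$ is connective, and then $\pi_0(Y^{\Phi T})=(\underline{\pi}_0Y)^{\Phi T}$. If every $Y^{\Phi T}$ is zero, so is $Y$.
\end{lemma}
\begin{proof}
When the first term of (F3) is connective, the second is connective if and only if the third is. The first claim follows by induction on $T$, and the formula follows by applying $\pi_0$ to (F3). For the last claim, apply the first to all desuspensions of $Y$.
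\end{proof}

\begin{definition}[\cite{HHR}]\label{def:slice}
Write $X\ge n$ if $X$ lies in the subcategory generated under colimits and extensions by the cells $G_+\wedge_KS^{k\rho_K-\epsilon}$ with $\epsilon\in\{0,1\}$ and $k|K|-\epsilon\ge n$. Write $Y\le n$ if $[X,Y]=0$ for all $X\ge n+1$. The category $\Slice_n$ of \textbf{$n$-slices} consists of the objects that are both $\ge n$ and $\le n$.
\end{definition}

The inclusion of the objects $\ge n$ has a right adjoint $P_n$, and the inclusion of the objects $\le n$ has a left adjoint $P^n$. They fit into cofiber sequences
\[
P_{n+1}X\longrightarrow X\longrightarrow P^nX.
\]
Thus $P^nX$ is an $n$-slice whenever $X\ge n$. The $n$-slice of a general $X$ is $P^n_nX=P^nP_nX$.

Put $\nu(n,G/H)=\lfloor n/|H|\rfloor$. We include a proof of the following criterion to keep the paper self-contained.

\begin{theorem}[Hill--Yarnall \cite{HY}]\label{thm:HY}
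We have $X\ge n$ if and only if $X^{\Phi T}$ is $\nu(n,T)$-connective for every orbit $T$.
\end{theorem}
\begin{proof}
The $H$-geometric fixed points of $G_+\wedge_KS^{k\rho_K-\epsilon}$ vanish unless $H$ is subconjugate to $K$. In that case they are a wedge of spheres of dimension $k|K|/|H|-\epsilon=\lfloor(k|K|-\epsilon)/|H|\rfloor$. So the bounds are necessary.

If $X$ satisfies the bounds, then so does the cofiber $Y$ of $P_nX\to X$. Suppose that $Y\ne0$. Choose $H$ minimal with $Y^H\neq0$, and put $m=\lfloor n/|H|\rfloor$. The $H$-spectra $Y$ and $Z=S^{1-(m+1)\rho_H}\wedge Y$ vanish on proper subgroups, so
\[
Z^H\simeq Z^{\Phi H}\simeq\Sigma^{-m}Y^{\Phi H}\simeq\Sigma^{-m}Y^H
\]
is connective and nonzero. But $\pi_jZ^H=0$ for $j\ge0$, because $Y\le n-1$ and $(m+1)|H|-1\ge n$. This is a contradiction.
\end{proof}

The difference $\nu(n+1,T)-\nu(n,T)$ is $0$ or $1$, and $T$ is called an \textbf{$n$-jump} when it is $1$. In particular, $X\ge n$ implies $\Sigma X\ge n+1$.

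\begin{proposition}\label{prop:skeleton}
Write $n=q|G|+r$ with $0\le r<|G|$. Let $B_r$ be the $(r-1)$-skeleton of the simplex with vertex set $G$, acted on by left translation. Then
\[
W=S^{q\rho_G}\wedge\cof\left((B_r)_+\to S^0\right)
\]
is an isotropic slice $n$-sphere.
\end{proposition}
\begin{proof}
After subdivision $B_r$ is a finite $G$-complex, so $W$ is compact. A point of $B_r$ is a probability measure on $G$ supported on at most $r$ elements. An $H$-fixed point is therefore a probability measure on $H\backslash G$ supported on at most $s=\lfloor r/|H|\rfloor$ cosets. So $B_r^H$ is the $(s-1)$-skeleton of a simplex with $m=|G:H|$ vertices. Its unreduced suspension is a wedge of $\binom{m-1}{s}$ copies of $S^s$, and this number is positive because $s<m$. Finally, $qm+s=\lfloor n/|H|\rfloor$.
\end{proof}

\section{Filtrations on spectral Mackey functors}

\subsection{Mackey functors}

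An \textbf{inductive orbital category} \cite{Wil} is an essentially finite category $\cO$ whose endomorphisms are all invertible and whose finite coproduct completion $\fin_\cO$ has pullbacks. Its objects are called orbits. We assume in addition that $\fin_\cO$ has binary products, as is needed to write $\Tj\times T$. This holds whenever $\cO$ has a terminal object, and also for the orbit category of a family of subgroups.

Let $\Sp^\cO$ be the $\infty$-category of product-preserving functors from the $(2,1)$-category of spans in $\fin_\cO$ to spectra. We recall its formal properties from \cite{Bar, BGS}. Evaluation at $V$ is corepresented by a compact object $V_+$, and these objects generate. The spectrum $V_+(U)$ is the group completion of the groupoid of spans from $U$ to $V$. A functor $\phi:\fin_\cO\to\fin_{\cO'}$ that preserves finite coproducts and pullbacks induces, by left Kan extension, a colimit-preserving functor with $V_+\mapsto(\phi V)_+$. When there is a terminal object, the cartesian product induces a smash product by Day convolution. If $\phi$ also preserves the terminal object, the functor it induces is symmetric monoidal.

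Define $(-)^{\Phi T}:\Sp^\cO\to\Sp$ to be the functor induced by $\Hom(T,-):\fin_\cO\to\fin$.

\begin{lemma}\label{lem:facts}
Property \textup{(F3)} holds in $\Sp^\cO$, with no assumption on products. If $\cO$ has a terminal object, so do \textup{(F1)} and \textup{(F2)}.
\end{lemma}
\begin{proof}
The span $*\leftarrow T\to T\times T$ and its reverse make $T$ self-dual. The rest of (F1) and (F2) was recalled above.

Applying $(-)^{\Phi T}$ gives a map from $Y(U)$ to the spectrum of maps $\Hom(T,U)_+\to Y^{\Phi T}$, natural for transfers in $U$. The target vanishes on $\partial T$. Evaluating at $\mathrm{id}_T$ therefore gives the sequence in (F3), together with a nullhomotopy. All three terms preserve colimits in $Y$, so we may take $Y=V_+$. Decomposing the apex of a span into orbits, the Barratt--Priddy--Quillen theorem gives
\[
V_+(U)\simeq\bigvee_{S\in\cO}\Sigma^\infty_+\bigl(\Hom(S,U)\times\Hom(S,V)\bigr)_{h\Aut(S)},
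\]
with transfers acting by composition. Now $\hocolim_{\partial T}\Hom(S,U)$ is the nerve of the category of strings $S\to U\to T$ whose second map is not invertible. For $S=T$ this category is empty. For $S\ne T$ it has one component for each map $S\to T$, and each component has an initial object. So the first map of (F3) is the inclusion of the summands with $S\neq T$. The remaining summand is $\Sigma_+^\infty\Hom(T,V)$, which maps by an equivalence to $(V_+)^{\Phi T}$.
\end{proof}

\begin{convention}
If $\cO$ has no terminal object, adjoin one to form $\cO^+$. This is again orbital, since binary products exist. The span category of $\cO$ is a full subcategory of that of $\cO^+$. Hence $\Sp^\cO$ is the localizing subcategory of $\Sp^{\cO^+}$ generated by the $T_+$ with $T\in\cO$. It is an ideal for the smash product, and its inclusion preserves compact objects, $Y(T)$ and $Y^{\Phi T}$. We form $S^0$ and duals in $\Sp^{\cO^+}$, but `orbit' still means an object of $\cO$. Thus (F1)--(F3) and Lemma \ref{lem:conn} are available in all cases.
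\end{convention}

\begin{remark}
These definitions agree with those of \cite{Gla, Wil}. There, $Y^{\Phi T}$ is formed by applying the functor induced by discarding all orbits that receive no map from $T$, and then evaluating at $T$. The functor $\Hom(T,-)$ factors through the discarding functor. Afterwards $\partial T$ is empty, so (F3) identifies the two constructions. Likewise, restriction to $T$ followed by induction is the functor induced by $T\times-$, which is $T_+\wedge-$.
\end{remark}

\subsection{Slice filtrations}

A \textbf{dimension function} assigns to each orbit $T$ a weakly increasing surjection $\nu(-,T):\mathbb{Z}\to\mathbb{Z}$. Given one, take the criterion of Theorem \ref{thm:HY} as the definition of $X\ge n$. These objects form a presentable subcategory closed under colimits and extensions, and hence the connective part of a $t$-structure \cite[1.4.4.11]{HA}. Its heart is denoted $\heartsuit_n$. The relation $Y\le n$, the functors $P_n$ and $P^n$, slices and jumps are now defined as in \S\ref{sec:eqvt}, and have the properties listed there.

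We say that the $n$-jumps \textbf{form a family} if every orbit that maps to an $n$-jump is an $n$-jump. This is so for the filtration of \S\ref{sec:eqvt}, where $G/H$ is an $n$-jump exactly when $|H|$ divides $n+1$. It is also so for the regular filtration, with $\nu(n,G/H)=\lceil n/|H|\rceil$, where the condition is that $|H|$ divides $n$.

\section{Categories of slices}

We work in either of the two settings above, and fix $n$. Let $\Tj$ be the coproduct of the $n$-jumps. An isotropic slice $n$-sphere is a compact object $W$ such that each $W^{\Phi T}$ is a finite, nonempty wedge of copies of $S^{\nu(n,T)}$.

\subsection{Slice spheres}\label{ssec:spheres}

For a general dimension function, the following takes the place of Proposition \ref{prop:skeleton}.

\begin{proposition}
An isotropic slice $n$-sphere exists.
\end{proposition}
\begin{proof}
For orbits $U$ and $T$, let $\omega_U(T)$ be $1$ if there is a map $T\to U$, and $0$ otherwise. Put $Q_U=\cof((U\amalg U)_+\to S^0)$. The set $\Hom(T,U\amalg U)$ is never a single point, so $Q_U^{\Phi T}$ is a finite, nonempty wedge of copies of $S^{\omega_U(T)}$. The matrix $(\omega_U(T))$ is unitriangular, so $\nu(n,-)=\sum_Ua_U\omega_U$ for some integers $a_U$. By (F2) we may take
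\[
W=\bigwedge_U Q_U^{\wedge a_U},
\]
where a negative power means a power of the dual. If $\cO$ has no terminal object, smash this with $\bigvee_{T\in\cO}T_+$ to return to $\Sp^\cO$.
\end{proof}

\subsection{Slice homotopy groups}\label{ssec:htpy}

From now on $W$ is an arbitrary isotropic slice $n$-sphere. Put
\[
R=\underline{\End}(W),\qquad \hp X=\underline{[W,X]}=\underline{\pi}_0(DW\wedge X)\in\RMod_R.
\]
Each $T_+\wedge W$ is compact, and is $\ge n$ by (F2). So $\hp$ is a homological functor that preserves sums, and $\hp P_nX\cong\hp X$.

\begin{definition}
An $R$-module $N$ is \textbf{negligible} if $N^{\Phi T}=0$ for every $n$-jump $T$.
\end{definition}

\begin{proposition}\label{prop:detect}\leavevmode
\begin{enumerate}[(i)]
\item We have $X\ge n$ if and only if $DW\wedge X$ is connective. In that case $\hp\Sigma X=0$.
\item Suppose $X\ge n$. Then $X\ge n+1$ if and only if $\hp X$ is negligible.
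\item A map $f$ of $n$-slices is an equivalence if $\hp f$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Symmetric monoidal functors preserve duals, so
\begin{equation}\label{eq:key}
(DW\wedge X)^{\Phi T}\simeq D(W^{\Phi T})\wedge X^{\Phi T}\simeq\bigvee\Sigma^{-\nu(n,T)}X^{\Phi T},
\end{equation}
a finite, nonempty wedge. Lemma \ref{lem:conn} now gives (i). For $X\ge n$ it also shows that $(\hp X)^{\Phi T}$ is a nonempty sum of copies of $\pi_{\nu(n,T)}X^{\Phi T}$, which gives (ii).

If $A$ is an $n$-slice, then $\underline{\pi}_k(DW\wedge A)$ vanishes for $k<0$ by (i), and for $k>0$ because $\Sigma^kT_+\wedge W\ge n+1$. So in (iii) the map $DW\wedge f$ is an equivalence. By \eqref{eq:key}, all geometric fixed points of the cofiber of $f$ vanish, and hence so does the cofiber.
\end{proof}

\subsection{Slices as modules over a Green functor}\label{ssec:modules}

The functors $N\mapsto N^{\Phi T}$ preserve colimits, so negligible modules are closed under sums, quotients and extensions. Every module $M$ therefore has a largest negligible submodule $tM$, and $LM=M/tM$ is the localization onto the modules with $tM=0$.

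\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[(a)]
\item The functor $\hp$ is an equivalence from $\Slice_n$ to the category of right $R$-modules $M$ with $tM=0$.
\item For every $X$, the map $X\to P^nX$ induces an isomorphism $L\hp X\cong\hp P^nX$. Consequently $\hp P^n_nX\cong L\hp X$.
\item If the $n$-jumps form a family, then
\[
tM(T)=\ker\left(M(T)\to M(\Tj\times T)\right).
\]
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop:skeleton}, this contains the theorem of the introduction. To prove it, we first realize modules by spectra.

\begin{lemma}\label{lem:realize}
For every $R$-module $M$ there is an object $C_M\ge n$ with $\hp C_M\cong M$, such that
\[
\hp:[C_M,Y]\longrightarrow\Hom_R(M,\hp Y)
\]
is bijective for all $Y\le n$.
\end{lemma}
\begin{proof}
Self-duality of $T_+$ identifies $\hp(T_+\wedge W)$ with $R(T\times-)$, and the identity map with the transfer $\iota\in R(T\times T)$ of $1$ along the diagonal. This is the free module on a generator at $T$. Indeed, let $p,q$ be the projections of $T\times U$. Each $r\in R(T\times U)$ equals $q_*(p^*\iota\cdot r)$, and the module map that sends $\iota$ to $m\in M(T)$ is $r\mapsto q_*(p^*m\cdot r)$. It follows that $[F,Y]\cong\Hom_R(\hp F,\hp Y)$ for all $Y$, whenever $F$ is a wedge of objects $T_+\wedge W$.

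A free presentation of $M$ is thus induced by a map $F_1\to F_0$ of such wedges. Let $C_M$ be its cofiber. Then $C_M\ge n$, and $\hp C_M\cong M$ because $\hp\Sigma F_1=0$. If $Y\le n$, then $[\Sigma F_1,Y]=0$, so
\[
[C_M,Y]=\ker\bigl([F_0,Y]\to[F_1,Y]\bigr)=\Hom_R(M,\hp Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first claim that $t\hp Y=0$ for $Y\le n$. If $N$ is negligible, then $C_N\ge n+1$ by Proposition \ref{prop:detect}(ii). So $\Hom_R(N,\hp Y)=[C_N,Y]=0$, which proves the claim.

(b) Consider the exact sequence
\[
\hp P_{n+1}X\longrightarrow\hp X\longrightarrow\hp P^nX\longrightarrow\hp\Sigma P_{n+1}X.
\]
By Proposition \ref{prop:detect}, the first term is negligible and the last is zero. So the middle map is onto, with kernel contained in $t\hp X$. By the claim, the kernel also contains $t\hp X$. For the second assertion, replace $X$ by $P_nX$.

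(a) By the claim, $\hp$ lands in the stated category. If $tM=0$, then $A_M=P^nC_M$ is an $n$-slice, and $\hp A_M\cong M$ by (b). For every $n$-slice $B$, the functor $\hp$ gives a bijection
\[
[A_M,B]=[C_M,B]\cong\Hom_R(M,\hp B).
\]
It remains to see that every $n$-slice $B$ has the form $A_M$. Take $M=\hp B$. The identity of $M$ comes from a map $A_M\to B$, which is an equivalence by Proposition \ref{prop:detect}(iii).

(c) Let $K$ be the kernel of the module map $M\to M(\Tj\times-)$. If $T$ is a jump, then $\Tj\times T\to T$ has a section, so $K(T)=0$. Hence $K\subseteq tM$. Conversely, for a jump $T$, the group $tM(T)$ is generated by transfers from earlier orbits that are again jumps. By induction $tM$ vanishes on all jumps. It therefore vanishes on every $\Tj\times T$, so $tM\subseteq K$.
\end{proof}

\begin{corollary}\label{cor:heart}
The functor $\hp:\heartsuit_n\to\RMod_R$ is an equivalence. It carries the localization $P^n:\heartsuit_n\to\Slice_n$ to $L$.
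\end{corollary}
\begin{proof}
The heart is the category of $n$-slices for the dimension function $\nu'(m,T)=\nu(n,T)+m-n$. Every orbit is a jump for $\nu'$, so by Theorem \ref{thm:main}(c) the condition in (a) is vacuous. The last statement is Theorem \ref{thm:main}(b) for $\nu$.
\end{proof}

\subsection{Slices as twisted Mackey functors}\label{ssec:twisted}

The main theorem is now proved. Duality also shortens Wilson's rewriting of the category $\RMod_R$. Let $J_T=\pi_{\nu(n,T)}W^{\Phi T}$, a finitely generated free abelian group with an action of $\Aut(T)$.

\begin{lemma}\label{lem:split}
Transfers and geometric fixed points give an exact sequence
\[
0\longrightarrow\colim_{(U\to T)\in\partial T}R(U)\longrightarrow R(T)\longrightarrow\End(J_T)\longrightarrow0.
\]
\end{lemma}
\begin{proof}
Apply (F3) to the connective object $DW\wedge W$. The third term is a wedge of copies of $S^0$, with $\pi_0=\End(J_T)$. The boundary map out of it is null, because its target is $1$-connective. Now take $\pi_0$.
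\end{proof}

Suppose that we are given $\Aut(T)$-equivariant ring sections $s_T:\End(J_T)\to R(T)$.

\begin{theorem}\label{thm:twisted}
Restriction along the $s_T$ identifies $\RMod_R$ with the category of Mackey functors $M$ equipped with a right $\End(J_T)$-module structure on each $M(T)$, compatible with $\Aut(T)$, such that
\[
f^*(ma)=f^*m\cdot f^*s_T(a),\qquad (f_*m')a=f_*(m'\cdot f^*s_T(a))
\]
for all $f:U\to T$ in $\partial T$ and $a\in\End(J_T)$. Here the action of $R(U)$ on $M(U)$ is the one determined inductively by the data at orbits before $T$.
\end{theorem}
\begin{proof}
Suppose that $M$ is an $R$-module on the orbits before $T$. By \eqref{eq:module}, an extension to $T$ must satisfy
\[
m\cdot s_T(a)=ma,\qquad m\cdot f_*r=f_*(f^*m\cdot r)\quad\text{for } f:U\to T \text{ in }\partial T.
\]
The second formula is compatible with transfers in $U$, by \eqref{eq:module} at earlier orbits. So by Lemma \ref{lem:split} these formulas define a unique pairing $M(T)\otimes R(T)\to M(T)$. It is unital and $\Aut(T)$-equivariant. It is also preserved by any map of Mackey functors that is linear over all the rings $\End(J_U)$.

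We check \eqref{eq:module} for $h:V\to T$ in $\partial T$. The third relation holds by definition, and the first two hold for $x=s_T(a)$ by assumption. For $x=f_*r$, let $p,q$ be the projections of $V\times_TU$. Then
\begin{align*}
h^*(m\cdot f_*r)&=p_*(p^*h^*m\cdot q^*r)=h^*m\cdot p_*q^*r=h^*m\cdot h^*f_*r,\\
h_*m'\cdot f_*r&=f_*(q_*p^*m'\cdot r)=h_*p_*(p^*m'\cdot q^*r)=h_*(m'\cdot h^*f_*r).
\end{align*}
Associativity is given when both factors lie in the image of $s_T$. The remaining cases follow from the relations just proved:
\begin{align*}
(m\cdot x)\cdot f_*r&=f_*(f^*m\cdot f^*x\cdot r)=m\cdot(x\cdot f_*r),\\
(m\cdot f_*r)\cdot x&=f_*(f^*m\cdot r\cdot f^*x)=m\cdot(f_*r\cdot x).\qedhere
\end{align*}
\end{proof}

By Morita equivalence, $M(T)\cong M_{(T)}\otimes J_T^*$ for the $\Aut(T)$-module $M_{(T)}=M(T)\otimes_{\End(J_T)}J_T$. Written in terms of the $M_{(T)}$, the objects of Theorem \ref{thm:twisted} are Wilson's twisted Mackey functors \cite[2.51, 2.73]{Wil}. (Following \cite[2.52]{Wil}, we read his definition as including all the axioms of a Mackey functor.) So Corollary \ref{cor:heart} identifies $\heartsuit_n$ with the category of twisted Mackey functors, and $\Slice_n$ with its localization at $L$. This is \cite[2.82]{Wil}.

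\begin{warning}
The injectivity in Lemma \ref{lem:split} is needed, so the analogous statement \cite[2.53]{Wil} for all Green functors with such sections is too general. The constant Green functor $\underline{\mathbb{F}}_2$ for $C_2$ has sections, and the corresponding data amount to an arbitrary Mackey functor of $\mathbb{F}_2$-vector spaces. But $\underline{\mathbb{F}}_2$-modules satisfy $\mathrm{tr}\circ\mathrm{res}=0$, and the mod $2$ Burnside functor does not.
\end{warning}

\section{Examples and special cases}

\subsection{$G$-spectra}

\begin{example}
In Proposition \ref{prop:skeleton}, the space $B_0$ is empty and $B_{|G|-1}$ is the boundary of the simplex. These give $W=S^{q\rho_G}$ and $W=S^{(q+1)\rho_G-1}$. Both are invertible, so $R$ is the Burnside functor and $R$-modules are Mackey functors. In the first case only $G/e$ is a jump, and the slices are the Mackey functors with injective restrictions. In the second case every orbit is a jump, and all Mackey functors occur. These are the descriptions in \cite{HHR, Hil}. Between the two, $B_1=G$ gives Wilson's $1$-sphere $\cof(G_+\to S^0)$.
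\end{example}

\subsection{The two hypotheses}\label{ssec:counter}

\begin{counterexample}[Jumps that do not form a family]
Let $G=C_2$, with $\nu(m,G/G)=m$ and $\nu(m,G/e)=\lfloor m/2\rfloor$. Take $n=0$ and $W=S^0$. Then $\Tj=G/G$, so every Mackey functor satisfies the injectivity condition. However $G_+\ge1$, so every $0$-slice $A$ has $\hp A(G/e)=0$. Theorem \ref{thm:main}(a) gives the correct answer: $tM$ is generated by $M(G/e)$, and the $0$-slices are the Mackey functors that vanish at $G/e$.
\end{counterexample}

\begin{counterexample}[Missing products]
Let $\cO$ have three objects $V,T,U$, with $\Aut(V)=C_2$, one map $V\to T$, one map $V\to U$, and no other non-identity maps. Both $\cO_{/T}$ and $\cO_{/U}$ are the orbit category of $C_2$, so $\cO$ is an inductive orbital category. The product $T\times U$ does not exist.

Take $\nu(m,-)=m$. By Lemmas \ref{lem:facts} and \ref{lem:conn}, $\Slice_0=\heartsuit_0$ is the category of Mackey functors on $\cO$. The object $W=T_+\vee U_+$ is an isotropic slice $0$-sphere. In \cite{Wil}, the value of $\underline{[W,X]}$ at $T$ is the group of maps between the restrictions of $W$ and $X$ to $\cO_{/T}$. Every span from an object over $T$ to $U$ has a sum of copies of $V$ as its apex, so $W$ restricts to the $C_2$-spectrum $S^0\vee EC_{2+}$. Thus
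\[
\underline{[W,HM]}(T)=M(T)\oplus M(V)^{C_2}.
\]
This is not right exact in $M$. To see that, map the Mackey functor represented by $V$ onto its image in the one represented by $T$. At $V$ this map is the augmentation $\mathbb{Z}[C_2]\to\mathbb{Z}$, which is not onto on invariants. So $\underline{[W,-]}:\heartsuit_0\to\RMod_R$ is not an equivalence.
\end{counterexample}

\end{document}
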